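# The least gradient problem with discontinuous data: a Wiener-type criterion, sharp thresholds, and Sobolev regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, by a pointwise capacitary condition, the $L^1$ data for which the least gradient problem is solvable for every smooth weight that makes the boundary strictly mean-convex. For any fixed such weight, all $W^{\alpha,p}$ data are solvable if and only if $\alpha p\ge1$ in dimensions $n\ge3$, and if and only if $\alpha p\ge 2/3$ in the plane. If $\alpha p\ge1$ and the boundary is connected, the solution is unique and continuous in the interior. In the unweighted case, $W^{1,p}$ data give $W^{1,p}$ solutions in every dimension, in the optimal range $1\le p\le2$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$ and inner unit normal $N$. Put $m=n-1$. A *weight* is a positive function $a\in C^\infty(\overline\Omega)$. It is *admissible* if
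$$H_a:=H-\partial_N\log a>0\quad\text{on }\Gamma,$$
where $H$ is the sum of the principal curvatures, positive for a ball. For $f\in L^1(\Gamma)$ the least gradient problem is
$$\min\Big\{\int_\Omega a\,|Du| : u\in BV(\Omega),\ Tu=f\Big\},\tag{LG}$$
where $T$ is the trace. Its relaxation
$$J_f(u)=\int_\Omega a\,|Du|+\int_\Gamma a\,|Tu-f|$$
always has minimizers. The solutions of (LG) are exactly the minimizers with trace $f$.

### Previous results

For continuous data, existence, uniqueness and continuity are due to Sternberg, Williams and Ziemer [SWZ]. The weighted case is treated in [JMN, Z], and existence in metric measure spaces in [LMSS, K1, K2].

Spradlin and Tamasan [ST] found $L^1$ data on the circle with no solution. Kline [K1] records the characterization of solvable data as open, and shows that even in the disc solvability is not a local property. Almost everywhere continuous data are solvable [G, K1].

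The strongest result I know for rougher data is Meyer's [Me]. For a large class of integrands, he proves that the datum is attained if it lies in $BV(\Gamma)$, or in $W^{\alpha,p}(\Gamma)$ with $\alpha p\ge2$. He leaves optimality open, and notes that the construction of [ST] seems limited to $W^{\alpha,1}$ with $\alpha<2/3$.

Uniqueness can fail for discontinuous data [MRS]. Sobolev regularity was proved for uniformly convex *planar* domains by Dweik and Santambrogio [DS], through a two-dimensional equivalence with optimal transport. See [GM] for a survey.

### New results

Write $B_r(x)$ for geodesic balls in $\Gamma$ and $|Z|$ for the surface measure of $Z\subset\Gamma$. Define
$$\Lambda(Z;x,r)=\inf_{g\ \mathrm{Lipschitz}}\ \frac{\int_{B_r(x)}\big(r^2|\nabla g|^2+r^{-2}\chi_Z\,g^2\big)}{\int_{B_r(x)}g^2}.$$
Call $Z$ *thin at $x$* if $\liminf_{r\to0}\Lambda(Z;x,r)=0$.

**Theorem 1 (criterion).** *For $f\in L^1(\Gamma)$ the following are equivalent.*

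1. *For all $s<t$, the set $\{f\le s\}$ is thin at a.e. point of $\{f\ge t\}$, and $\{f\ge t\}$ is thin at a.e. point of $\{f\le s\}$.*
2. *For every admissible weight, every minimizer of $J_f$ has trace $f$.*
3. *For every admissible weight, (LG) has a solution.*

Theorem 1 describes the intersection of the solvable classes over all admissible weights. It does not describe the nonlocal class belonging to a single weight. For a single weight we find the exact smoothness threshold. Set
$$\omega_p(f,\delta)=\delta^{-m}\iint_{\operatorname{dist}(y,z)<\delta}\min\{1,|f(y)-f(z)|\}^p\,dy\,dz,$$
$$\sigma_n(\delta)=\begin{cases}\delta^{2/3},&n=2,\\ \delta\sqrt{\log(1/\delta)},&n=3,\\ \delta,&n\ge4.\end{cases}$$
Let $\mathcal X_\sigma$ consist of the sums $f_0+f_1$ with $f_0\in C(\Gamma)$, $f_1\in L^1(\Gamma)$, and $\omega_p(f_1,\delta)=o(\sigma(\delta))$ as $\delta\to0$ for some $p\in[1,\infty)$. Write $\mathcal X$ for the case $\sigma(\delta)=\delta$.

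**Theorem 2 (sharp threshold).** *Fix an admissible weight.*

*(a) If $f\in\mathcal X_{\sigma_n}$, every minimizer of $J_f$ has trace $f$.*

*(b) There is $f:\Gamma\to[0,1]$, with $\omega_p(f,\delta)=O(\sigma_n(\delta))$ for every $p>1$, for which (LG) has no solution.*

*In particular, let $0<\alpha<1$ and $1\le p<\infty$. Then (LG) is solvable for all $f\in W^{\alpha,p}(\Gamma)$ if and only if $\alpha p\ge2/3$ when $n=2$, and if and only if $\alpha p\ge1$ when $n\ge3$.*

The last assertion follows from (a) and (b). Indeed, $f\in W^{\alpha,p}$ implies $\omega_p(f,\delta)=o(\delta^{\alpha p})$. Summing over dyadic scales shows that the function in (b) lies in every $W^{\alpha,p}$ below the threshold with $p>1$. The case $p=1$ follows from $W^{\alpha',p}\subset W^{\alpha,1}$ for $\alpha'>\alpha$.

**Theorem 3 (uniqueness and continuity).** *Let $\Gamma$ be connected, $a$ admissible and $f\in\mathcal X$. Then $J_f$ has exactly one minimizer. It solves (LG) and is continuous in $\Omega$.*

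The class $\mathcal X$ contains $W^{\alpha,p}(\Gamma)$ for $\alpha p\ge1$, and in particular the energy trace space $H^{1/2}(\Gamma)$. It also contains $W^{1,1}(\Gamma)$, because $\omega_2(f,\delta)\le C_\varphi\delta^2+C\delta\|\nabla(f-\varphi)\|_1$ for all smooth $\varphi$. Section 5 shows that $o(\delta)$ cannot be replaced by $O(\delta)$.

**Theorem 4 (Sobolev regularity).** *Let $a\equiv1$, $H>0$, $1\le p\le2$ and $f\in W^{1,p}(\Gamma)$. Then (LG) has a unique solution $u$. It belongs to $W^{1,p}(\Omega)\cap C(\Omega)$, and*
$$\int_\Omega|\nabla u|^p\le C_\Omega\int_\Gamma|\nabla f|^p .$$
*For the unit ball one can take $C_\Omega=1/(n-1)$. In the ball, for each $p>2$, some datum in $W^{1,p}(\Gamma)$ has its solution outside $W^{1,p}(\Omega)$.*

The main tool for existence and uniqueness is a bound on the force that a minimizing hypersurface exerts on $\Gamma$ (Lemma 3.2). The converse statements rest on a decay lemma (Lemma 6.1).

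## 2. Preliminaries

Euclidean balls are denoted $\mathbb B(x,r)$. Integrals over hypersurfaces use $\mathcal H^m$. Inclusions of measurable sets are understood up to null sets. Fix a Lipschitz $\theta:\mathbb R\to[0,1]$ with $\theta=0$ on $(-\infty,\frac14]$ and $\theta=1$ on $[\frac34,\infty)$.

**The collar.** Let $d=\operatorname{dist}(\cdot,\Gamma)$. Fix $d_0$ so small that $(y,\ell)\mapsto y+\ell N(y)$ is a diffeomorphism of $\Gamma\times[0,2d_0]$ onto $\overline\Omega\cap\{d\le2d_0\}$. Let $\pi$ be the projection onto $\Gamma$. The sets $\Omega\cap\{d>\ell\}$, $\ell\le d_0$, are connected.

For a rectifiable hypersurface $S$ with normal $\nu$, put
$$\operatorname{div}^a_SY=a\operatorname{div}_SY+\nabla a\cdot Y.$$
We call $S\subset\Omega$ *stationary* if $\int_S\operatorname{div}^a_SY=0$ for all $Y\in C^1_c(\Omega;\mathbb R^n)$. Since $D^2d\,\nabla d=0$, we have $|D^2d(\nu,\nu)|\le C|\nabla_Sd|^2$. Hence in the collar
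$$\frac{\operatorname{div}(a\nabla d)}a=-H_a\circ\pi+O(d),\qquad \frac{\operatorname{div}^a_S\nabla d}a=-H_a\circ\pi+O\big(d+|\nabla_Sd|^2\big).\tag{2.1}$$

**Minimizing sets.** We use standard facts from [AFP, GM, S1]. The functional $J_f$ is $L^1$-lower semicontinuous. Its minimum equals the infimum of $\int a|\nabla v|$ over $v\in W^{1,1}$ with trace $f$.

We say that $E\subset\Omega$ *minimizes for* $F\subset\Gamma$ if $\chi_E$ minimizes $J_{\chi_F}$ in $BV(\Omega)$. Write $TE=\{T\chi_E=1\}$. If $u$ minimizes $J_f$, then for every $t$ the set $E=\{u>t\}$ minimizes for $\{f>t\}$, and $\{Tu>t\}\subset TE\subset\{Tu\ge t\}$. This is the level set principle of Bombieri, De Giorgi and Giusti. It holds because $J$ splits additively under truncation and is subadditive under sums. Thus $\min\{1,k(u-t)_+\}$ minimizes for the corresponding datum, and one lets $k\to\infty$.

Orient $\Gamma$ as the boundary of $\Omega$, and let $\mathbf M_a$ be the mass of currents weighted by $a$. For $w\in BV(\Omega)$, extended by zero,
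$$J_{\chi_F}(w)=\mathbf M_a\big(\partial[w]-[F]\big).\tag{2.2}$$

Let $E$ minimize for $F$, and let $\partial E\subset\Omega$ be the support of $|D\chi_E|$. The current $\partial[E]-[F]$ has multiplicity one on
$$M=\partial E\cup(TE\,\triangle\,F).$$
We use the following properties.

* **Area bound.** Comparison with $E\setminus\mathbb B(x,r)$ gives $\mathcal H^m(M\cap\mathbb B(x,r))\le Cr^m$ for all balls.
* **Density estimates.** If every ball about $x\in\Omega$ meets $E$ in positive volume, then $E\cap\mathbb B(x,r)$ has volume at least $cr^n$ for $r\le d(x)$. If $x\in\partial E$, then also $\mathcal H^m(\partial E\cap\mathbb B(x,r))\ge cr^m$. Here $c$ depends only on $n$ and on $\sup a/\inf a$ in the ball.
* **Regularity.** The set $\partial E$ is stationary and area-minimizing for the metric $a^{2/m}|dx|^2$. It is smooth outside a relatively closed $\mathcal H^{m-1}$-null set.
* **Simon's maximum principle [S2].** If two area-minimizing boundaries in a smooth Riemannian manifold have disjoint regular parts, then they are disjoint.

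**Mollification.** For $\varphi:\Gamma\to[0,1]$, let $\varphi_r(y)$ be its average against the kernel $(1-\operatorname{dist}(y,\cdot)/r)_+$. Then $|\nabla\varphi_r|\le C/r$, and for a.e. $y$,
$$|\varphi(y)-\varphi_r(y)|^p+r^p|\nabla\varphi_r(y)|^p\le Cr^{-m}\int_{B_r(y)}|\varphi(y)-\varphi(z)|^p\,dz.\tag{2.3}$$

## 3. The flux inequality

In Sections 3–5 the weight is admissible. Put $\chi(\ell)=(1-\ell/d_1)_+^3$ and $X=\chi(d)\nabla d$. We have $\chi'\le-3\chi/d_1$. By (2.1), we can therefore fix $d_1\le d_0$ so that, for every tangent plane $S$,
$$\operatorname{div}^a_SX\le-c\,\chi(d).\tag{3.1}$$

Fix a smooth probability density $\kappa$ supported in $\mathbb B(0,\frac12)$. Extend a Lipschitz function $g$ on $\Gamma$ to $\{d\le d_0\}$ by
$$G(x)=\int g\big(\pi(x+d(x)\xi)\big)\,\kappa(\xi)\,d\xi .$$
This extension is linear, positive, and preserves constants. The function $G$ is Lipschitz, and smooth where $d>0$. For a rectifiable $S\subset\overline\Omega$ of finite area, define its *flux* by
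$$L_S(g)=-\int_S\operatorname{div}^a_S(GX).$$

**Lemma 3.1.** *If $S\subset\Gamma$, then $L_S(g)=\int_SaH_ag$. If $S\subset\Omega$ is stationary, then $L_S(g)\ge0$ for $g\ge0$, and $L_S(1)\ge c\int_S\chi(d)$.*

*Proof.* The first statement follows from $\operatorname{div}_\Gamma N=-H$, and the last from (3.1). For positivity, take $\eta$ smooth and nondecreasing, with $\eta=0$ near $0$ and $\eta=1$ on $[1,\infty)$. Testing with $\eta(d/\varepsilon)GX$ gives
$$-\int_S\eta(d/\varepsilon)\operatorname{div}^a_S(GX)=\varepsilon^{-1}\int_Sa\,\eta'(d/\varepsilon)\,G\,\chi(d)\,|\nabla_Sd|^2\ge0 .$$
Let $\varepsilon\to0$. ∎

**Lemma 3.2 (flux inequality).** *Let $E$ minimize for $F$. For Lipschitz $g:\Gamma\to[0,1]$ and $0<\tau\le d_0$,*
$$L_M(g)\le C\tau\|g\|_{H^1(\Gamma)}^2+C\tau^{-1}\big|\{g>0\}\setminus F\big|.$$
*The same holds with $\{g>0\}\cap F$ in the last term. The constant depends only on $\Omega$ and $a$.*

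*Proof.* We first claim that
$$\int_{M\cap\{d\le d_0\}}\big(G^2+|\nabla_MG|^2\big)\le C\|g\|^2_{H^1}.\tag{3.2}$$
On $M\cap\Gamma$ this is clear. In $\Omega$ we use the Carleson embedding argument. Let $Q$ be the Hardy–Littlewood maximal function of $g+|\nabla g|$. Then $G(x)+|\nabla G(x)|\le C_1Q(y)$ for all $y\in B_{d(x)}(\pi x)$. Apply the Vitali lemma to the balls $\mathbb B(x,2d(x))$ and use the area bound. This gives, for every $\lambda>0$,
$$\mathcal H^m\big(\partial E\cap\{d\le d_0\}\cap\{G+|\nabla G|>C_1\lambda\}\big)\le C|\{Q>\lambda\}|.$$
The $L^2$ maximal theorem yields (3.2).

Let $\Phi=\mathrm{id}+\tau GX$, a Lipschitz map of $\overline\Omega$ into itself. Its differential is $I+\tau X\otimes\nabla G+\tau G\,DX$. When we expand its action on a unit tangent $m$-vector $\xi$ of a hypersurface $S$, the rank-one term can occur at most once. The result is therefore $\xi+v+R$, where $v$ is the part linear in $\tau$ and
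$$\langle\xi,v\rangle=\tau\operatorname{div}_S(GX),\quad |v|\le C\tau(G+|\nabla_SG|),\quad |R|\le C\tau^2G(G+|\nabla_SG|).$$
Since $|\xi+v|\le1+\langle\xi,v\rangle+\frac12|v|^2$, the tangential Jacobian satisfies
$$(a\circ\Phi)\operatorname{Jac}_S\Phi\le a+\tau\operatorname{div}^a_S(GX)+C\tau^2(G^2+|\nabla_SG|^2).\tag{3.3}$$

Define $w\in BV(\Omega)$ by $[w]=[\Omega]-\Phi_\#[\Omega\setminus E]$, and put $Z'=\{g>0\}\setminus F$. The map $\Phi$ fixes $\Gamma\cap\{g=0\}$, so
$$\partial[w]-[F]=\Phi_\#\big(\partial[E]-[F]\big)+[Z']-\Phi_\#[Z'].$$
By (3.3), the last two currents have mass at most $C|Z'|+C\tau^2\|g\|^2_{H^1}$. Minimality, (2.2), (3.2) and (3.3) now give
$$\int_Ma\le\int_Ma-\tau L_M(g)+C\tau^2\|g\|_{H^1}^2+C|Z'|.$$
This is the first assertion. For the second, $\Omega\setminus E$ minimizes for $\Gamma\setminus F$ and has the same set $M$. ∎

Let $u$ minimize $J_f$, let $s<t$, and put $A=\{Tu<s\}\cap\{f\ge t\}$. For $E=\{u>s\}$ and $F=\{f>s\}$ we have $A\subset M$. The two lemmas give
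$$\int_Ag\le C\tau\|g\|^2_{H^1}+C\tau^{-1}\big|\{g>0\}\cap\{f\le s\}\big|.\tag{3.4}$$
If $|A|=0$ for all $s<t$, then $Tu\ge f$. The same conclusion for $-u$ and $-f$ then gives $Tu=f$.

**Proof of Theorem 1, (1)⇒(2)⇒(3).** Suppose $|A|>0$. Choose a density point $x$ of $A$ at which $Z=\{f\le s\}$ is thin. Along a sequence $r\to0$ there are Lipschitz functions $\varphi\ge0$ on $B_r=B_r(x)$ with
$$\int_{B_r}\varphi^2=|B_r|,\qquad\int_{B_r}|\nabla\varphi|^2=o(r^{m-2}),\qquad\int_{Z\cap B_r}\varphi^2=o(r^{m+2}).$$
By the Poincaré inequality, $\int_{B_r}|\varphi-1|^2=o(r^m)$.

Let $g=\zeta\,\theta(\varphi)$, where $\zeta$ is a standard cutoff between $B_{r/2}$ and $B_r$. Then
$$\int_Ag\ge cr^m,\qquad \|g\|^2_{H^1}\le Cr^{m-2},\qquad|Z\cap\{g>0\}|=o(r^{m+2}).$$
Taking $\tau=\varepsilon r^2$ in (3.4) and letting $r\to0$ gives $c\le C\varepsilon$ for every $\varepsilon>0$, which is absurd. Thus (2) holds, and (3) follows from (2). ∎

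## 4. Proof of Theorem 2(a)

**Lemma 4.1.** *Let $\sigma=\sigma_n$ or $\sigma(\delta)=\delta$. Let $f\in\mathcal X_\sigma$ and $s<t$. For dyadic $\delta\to0$ there are Lipschitz functions $g^\delta:\Gamma\to[0,1]$ with*
$$\|g^\delta\|_{H^1}^2=O(1/\sigma(\delta)),\qquad|\{g^\delta>0,\ f\le s\}|=o(\sigma(\delta)),\qquad|\{g^\delta<1,\ f\ge t\}|=o(1).$$
*If $\sigma(\delta)=\delta$, the last quantity is $o(\delta)$.*

*Proof.* Write $f=f_0+f_1$ as in the definition, and put $l=(t-s)/3$. Choose a finite Lipschitz partition of unity $(\psi_i)$ and constants $c_i$ with $|f_0-c_i|\le l$ on $\operatorname{supp}\psi_i$. On that support, the function
$$\varphi=\min\{1,(f_1+c_i-s-l)_+/l\}$$
equals $0$ where $f\le s$ and $1$ where $f\ge t$. Also $\omega_p(\varphi,\delta)=o(\sigma(\delta))$. It suffices to construct $g^\delta$ with $\{f\le s\}$ and $\{f\ge t\}$ replaced by $\{\varphi=0\}$ and $\{\varphi=1\}$, and then to sum against the $\psi_i$.

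By (2.3),
$$|\{|\varphi-\varphi_\delta|>\tfrac18\}|=o(\sigma(\delta)).\tag{4.1}$$
For dyadic $r\in[\delta,1]$ put
$$\varepsilon_r=c_p(\delta/r)^{1/(4p)},\qquad U_r=\{|\varphi_r-\varphi_{2r}|>\varepsilon_r\},$$
with $c_p$ chosen so that $\sum_r\varepsilon_r\le\frac18$. Cover $U_r$ by $N_r$ balls of radius $r$ with $r$-separated centres in $U_r$. At each centre $x$, Jensen's inequality gives
$$\varepsilon_r^p\le Cr^{-2m}\iint_{B_{2r}(x)\times B_{2r}(x)}|\varphi(y)-\varphi(z)|^p.$$
Summing with bounded overlap,
$$N_r\le C(r/\delta)^{1/4}r^{-m}\omega_p(\varphi,4r).\tag{4.2}$$

*The case $\sigma(\delta)=\delta$.* Let $S_\varepsilon(v)=\operatorname{sign}(v)(|v|-\varepsilon)_+$, and set
$$\tilde\varphi=\varphi_2+\sum_{\delta\le r\le1}S_{\varepsilon_r}(\varphi_r-\varphi_{2r}).$$
Then $|\tilde\varphi-\varphi_\delta|\le\frac18$. The gradient of the summand at scale $r$ is at most $C/r$ and vanishes a.e. outside $U_r$. By (4.2),
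$$\|\nabla\tilde\varphi\|_2\le C+C\sum_rr^{-1/2}(r/\delta)^{1/8}\le C\delta^{-1/2}.$$
By (4.1), $g^\delta=\theta(\tilde\varphi)$ has all the required properties.

*The cases $\sigma=\sigma_n$, $n=2,3$.* Take a dyadic $R$ comparable to $\sigma(\delta)^{1/2}$, and let $U=\bigcup_{\delta\le r<R}U_r$. Outside $U$ we have $|\varphi_\delta-\varphi_R|\le\frac18$. It suffices to find a Lipschitz $\zeta:\Gamma\to[0,1]$ with
$$\zeta=0\text{ on }U,\qquad\int|\nabla\zeta|^2=O(1/\sigma(\delta)),\qquad|\{\zeta<1\}|\to0.$$
Indeed, $g^\delta=\zeta\,\theta(\varphi_R)$ then works, by (4.1), the bound $|\nabla\varphi_R|\le C/R$, and the convergence $\varphi_R\to\varphi$ in $L^1$.

If $n=2$, then (4.2) gives
$$\sum_{r<R}N_r\le o(1)\sum_r(r/\delta)^{1/4}r^{-1/3}=o(1/R).$$
So we can take $\zeta=\min\{1,\operatorname{dist}(\cdot,U)/R\}$.

If $n=3$, put $L=\log(1/\delta)$. Then $N_r\le C\sqrt L\,r^{-1}(r/\delta)^{1/4}$. For each covering ball $B_r(x)$ with $r<R$, consider
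$$\min\big\{1,\ 8L^{-1}\log_+(\operatorname{dist}(\cdot,x)/r)\big\}.$$
This function has Dirichlet energy at most $C/L$ and equals $1$ outside $B_{r\delta^{-1/8}}(x)$. The minimum $\zeta$ of all these functions satisfies
$$\int|\nabla\zeta|^2\le\frac CL\sum_{r<R} N_r\le\frac C{\delta\sqrt L},$$
$$|\{\zeta<1\}|\le C\delta^{-1/4}\sum_{r<R}N_rr^2\le C\sqrt L\,\delta^{-1/2}R^{5/4}\to0.\qquad∎$$

To prove Theorem 2(a), use $g^\delta$ and $\tau=\varepsilon\sigma_n(\delta)$ in (3.4). Letting $\delta\to0$ gives $|A|\le C\varepsilon$. Hence $|A|=0$. ∎

## 5. Proof of Theorem 3

**Lemma 5.1.** *Under the hypotheses of Theorem 3, let $s<t$. Suppose $E$ minimizes for $\{f>t\}$, $E'$ minimizes for $\{f>s\}$, and $E\subset E'$. Then $\partial E\cap\partial E'=\emptyset$.*

*Proof.* By Simon's maximum principle it suffices to show that the intersection $S$ of the two regular parts is empty. By the inclusion and Hopf's maximum principle, the two boundaries coincide near each point of $S$. Thus $S$ is a smooth weighted minimal hypersurface. It is closed in $\Omega\setminus K$, where $K$ is the union of the two singular sets.

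Compact subsets of $K$ have finite covers by balls with $\sum r_i^{m-1}$ arbitrarily small. By the area bound, the associated cutoffs have arbitrarily small gradient integral over $S$. Hence $S$ is stationary in $\Omega$. For the same reason $S$, oriented as part of $\partial E$, has no boundary in $\Omega$ as a current. By subtraction, $\partial E\setminus S$ and $\partial E'\setminus S$ are stationary too.

Let $M,M'$ correspond to $E,E'$, and take $g^\delta$ from Lemma 4.1 with $\sigma(\delta)=\delta$. Lemmas 3.1 and 3.2, with $\tau=\varepsilon\delta$, give
$$L_S(1)=L_S(g^\delta)+L_S(1-g^\delta)\le L_{M'}(g^\delta)+L_M(1-g^\delta)\le C\varepsilon+o(1).$$
So $L_S(1)=0$, and therefore $S\subset\{d\ge d_1\}$.

The compactly supported cycle $[S]$ equals $\partial[w]$ for a compactly supported $w\in BV(\mathbb R^n)$. As $\Gamma$ is connected, so is $\mathbb R^n\setminus\Omega$. Hence $w=0$ in a neighbourhood of $\mathbb R^n\setminus\Omega$. By (2.2), replacing $\chi_E$ by $\chi_E-w$ lowers the energy by $\int_Sa$. Thus $S=\emptyset$. ∎

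All minimizers have trace $f$, since $\mathcal X\subset\mathcal X_{\sigma_n}$.

*Continuity.* Let $u$ be a minimizer, with essential lower and upper limits $u_*(x)$ and $u^*(x)$ at $x\in\Omega$. These are finite, by the volume density estimate for the level sets and their complements, because $u\in L^1$. If $u_*(x)<s<t<u^*(x)$, then $x\in\partial\{u>s\}\cap\partial\{u>t\}$, contrary to Lemma 5.1. So $u_*=u^*$ is a continuous representative.

*Uniqueness.* Suppose there are two distinct minimizers. Label them $u,v$ so that, for some $s<t$, the set $D=E\setminus E'$ has positive volume, where $E=\{v>t\}$ and $E'=\{u>s\}$. We have
$$|D\chi_{E\cap E'}|+|D\chi_{E\cup E'}|\le|D\chi_E|+|D\chi_{E'}|.\tag{5.1}$$
The boundary terms satisfy the corresponding inequality because $\{f>t\}\subset\{f>s\}$. Hence $E\cap E'$ minimizes for $\{f>t\}$, $E\cup E'$ minimizes for $\{f>s\}$, and (5.1) is an equality of measures.

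Let $x\in\Omega$ lie in the essential support of $D$. If $x\in\partial(E\cup E')$, then also $x\in\partial E$, contradicting Lemma 5.1. If $x\in\partial(E\cap E')$, then also $x\in\partial E'$, again a contradiction. Both sides of (5.1) therefore vanish near $x$, so $\chi_D=1$ near $x$.

By connectedness, $D=\Omega$. Then $Tu\le s<t\le Tv$, contradicting $Tu=Tv=f$. ∎

*Sharpness.* In the unit ball with $a\equiv1$, let $f=\chi_{\{x_1x_2>0\}}$. Then $\omega_p(f,\delta)=O(\delta)$, so $f\in W^{\alpha,p}$ whenever $\alpha p<1$. All minimizers attain $f$ by Theorem 1. Their level sets give a discontinuous solution $\chi_E$. If this solution were unique, the reflections in $\{x_1=0\}$ and $\{x_2=0\}$ would each exchange $E$ and its complement. Both hyperplanes would then lie in $\partial E$, which contradicts the bound on the singular set.

## 6. A decay lemma

We now show that a set which is quantitatively not thin holds a minimizing hypersurface down on $\Gamma$. In this section, constants depend only on $\Omega$ and an upper bound for $\|\log a\|_{C^2}$.

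**Lemma 6.1.** *There is $\gamma>0$ with the following property. Let $E$ minimize for $F$, with $TE=F$, and put $Z=\Gamma\setminus F$. Let $x_0\in\Gamma$, and let $\lambda,r_0>0$ satisfy*
$$\|H_a\|_\infty\le\gamma\lambda,\qquad(1+\lambda)r_0\le\gamma,\qquad E\subset\{d\le\lambda r_0^2\}.$$
*Suppose that for all $r=16^{-k}r_0$, $k\ge0$, and all Lipschitz $g$,*
$$\int_{B_{r/8}(x_0)}g^2\le\gamma\int_{B_{r/4}(x_0)}\big(r^2|\nabla g|^2+(\lambda r)^{-2}\chi_Zg^2\big).\tag{6.1}$$
*Then $E$ has Lebesgue density zero at $x_0$.*

*Proof.* Write $B_r=B_r(x_0)$ and $\mathcal C_r=\{x\in\Omega:d(x)<d_0,\ \pi x\in B_r\}$. Let $\Sigma=\partial E$, with outer normal $\nu$. We prove by induction that $E\cap\mathcal C_r\subset\{d\le\lambda r^2\}$ for all the radii in the statement. This implies the lemma.

Assume the inclusion for $r$, and put $\tau=\lambda r^2$. Note that $\tau\le\gamma r$ and $\tau\le\gamma\lambda$.

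*Step 1: the excess is small.* Choose a smooth $q:\Gamma\to[0,2\tau]$ with $q=0$ on $B_{r/2}$, $q=2\tau$ outside $B_{3r/4}$, $|\nabla q|\le C\lambda r$ and $|\nabla^2q|\le C\lambda$. Put
$$v=d-q\circ\pi,\qquad\xi=\nabla v/|\nabla v|,\qquad D=E\cap\mathcal C_r\cap\{v>0\}.$$
The reduced boundary of $D$ consists of $\Sigma_D=\Sigma\cap\mathcal C_r\cap\{v>0\}$ and a set $S\subset\{v=0\}$ on which the outer normal is $-\xi$. Comparing $E$ with $E\setminus D$ in (2.2) gives $\int_{\Sigma_D}a\le\int_Sa$.

By (2.1), $|\operatorname{div}(a\xi)|\le C\lambda$ on $D$. The Gauss–Green formula therefore gives
$$\int_{\Sigma_D}a(1-\nu\cdot\xi)\le-\int_D\operatorname{div}(a\xi)\le C\lambda\tau r^m.$$
Put $\beta=1-\nu\cdot\nabla d$, and let $e$ be the image under $\pi$ of the measure $\beta\,\mathcal H^m$ on $\Sigma\cap\mathcal C_{r/2}$. Since $\xi=\nabla d$ on $\mathcal C_{r/2}$,
$$\|e\|\le C\tau^2r^{m-2}.\tag{6.2}$$

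*Step 2: the mean height is small.* We use one-dimensional slicing [AFP, §3.11]. For a.e. $y\in B_{r/2}$, the set $\{\ell\in(0,d_0):y+\ell N(y)\in E\}$ is a finite union of intervals. Its positive endpoints correspond to the points of $\Sigma$ over $y$. We have $\nu\cdot\nabla d>0$ at upper endpoints and $\nu\cdot\nabla d<0$ at lower endpoints. An interval starts at $0$ exactly when $y\in F$.

Let $h(y)\le\tau$ be the total length of the slice, and let $n_-(y)$ be the number of its positive lower endpoints. Since $\beta\ge1$ at those endpoints, the area formula gives $n_-\,dy\le Ce$. In particular,
$$|Z\cap B_{r/2}\cap\{h>0\}|\le C\|e\|.\tag{6.3}$$

There are at most $n_-+1$ upper endpoints, and their heights sum to at most $h+\tau n_-$. Using $1\le\beta+(\nu\cdot\nabla d)_+$ and the area formula, we obtain
$$\pi_*\big(\mathcal H^m|_{\Sigma\cap\mathcal C_{r/2}}\big)\le C(dy+e),\qquad\int_{\Sigma\cap\mathcal C_{r/8}}d\le C\int_{B_{r/8}}h+C\tau\|e\|.\tag{6.4}$$

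The component of $\nu$ orthogonal to $\nabla d$ has length at most $\sqrt{2\beta}\le\eta+\beta/\eta$, for any $\eta>0$. Gauss–Green in collar coordinates and (6.4) show that $h\in BV(B_{r/2})$, with
$$|Dh|\le C(\eta\,dy+e/\eta)\qquad(0<\eta\le1).$$
Let $e'$ be the density of the absolutely continuous part of $e$. Optimize pointwise over rational $\eta$ for the absolutely continuous parts, and take $\eta=1$ for the singular parts. This gives $|Dh|\le C(\sqrt{e'}\,dy+e)$. Thus
$$Dh=V\,dy+\mu,\qquad\|V\|_2^2+\|\mu\|\le C\|e\|.$$

Put $g=h/\tau$, so that $0\le g\le1$. In a chart, the increment of $g$ under a translation of length at most $C\tau$ is bounded by a sum $P_1+P_2$ of nonnegative functions with $\|P_1\|_2\le C\|V\|_2$ and $\|P_2\|_1\le C\|\mu\|$. The increment is also at most $1$, so its square is at most $2P_1^2+2P_2$. By (2.3), the mollification $g_\tau$ satisfies
$$\int_{B_{r/4}}\big(|g-g_\tau|^2+\tau^2|\nabla g_\tau|^2\big)\le C\|e\|.$$

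Apply (6.1) to $g_\tau$, noting that $(\lambda r)^{-2}=(r/\tau)^2$. With (6.2) and (6.3) we get
$$\int_{B_{r/8}}g^2\le C\gamma(r/\tau)^2\|e\|+C\|e\|\le C\gamma r^m.$$
By Cauchy–Schwarz and (6.4),
$$\int_{\Sigma\cap\mathcal C_{r/8}}d\le C\sqrt\gamma\,\tau r^m.\tag{6.5}$$

*Step 3: the maximal height is small.* Let $x\in\Sigma\cap\mathcal C_{r/16}$ and $\rho=r/64$. For small $\gamma$ we have $\Omega\cap\mathbb B(x,\rho)\subset\mathcal C_{r/8}$.

Write $\mathcal L\phi=a^{-1}\operatorname{div}_\Sigma^a\nabla\phi$. By stationarity, $\mathcal L$ is the weighted Laplacian of $\Sigma$. By (2.1), $\mathcal Ld\ge-C\gamma\lambda-C_1|\nabla_\Sigma d|^2$ on $\Sigma\cap\mathcal C_r$. Also $\mathcal L|z-x|^2\ge1$ in the ball. Hence, for a suitable $C_2$, the function
$$\phi(z)=d(z)+C_1d(z)^2+C_2\gamma\lambda\big(|z-x|^2-\rho^2\big)$$
satisfies $\mathcal L\phi\ge0$ on $\Sigma\cap\mathbb B(x,\rho)$. It is negative on $\Gamma\cap\mathbb B(x,\rho)$. So $\phi_+$ is weakly subharmonic and vanishes near $\Gamma$ in this ball. The mean value inequality gives
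$$\phi_+(x)\le C\rho^{-m}\int_{\Sigma\cap\mathbb B(x,\rho)}\phi_+.\tag{6.6}$$

For completeness, here is the usual proof with the weight included. Take a smooth nonincreasing cutoff $k$ on $[0,\infty)$, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. Set $I(\ell)=\int_\Sigma a\phi_+k(|z-x|/\ell)$ for $\ell\le\rho$. Test stationarity with $\phi_+k(|z-x|/\ell)(z-x)$, smoothing the positive part first. The term containing $\nabla_\Sigma\phi_+$ is nonnegative, since $k(|z-x|/\ell)(z-x)=-\nabla\psi$ for some $\psi\ge0$ compactly supported in the ball. Hence $\ell I'\ge(m-C\ell)I$. Integrating and using the lower density bound gives (6.6).

Together, (6.5) and (6.6) give $d(x)\le C\sqrt\gamma\,\tau\le\tau/256$ for small $\gamma$. The connected set $\mathcal C_{r/16}\cap\{d>\tau/256\}$ therefore misses $\Sigma$. Its part above height $\tau$ lies outside $E$, so all of it does. This completes the induction. ∎

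## 7. Necessity and counterexamples

### Proof of Theorem 1, (3)⇒(1)

Assume (3) holds and (1) fails. Replacing $f$ by $-f$ if needed, $\{f\le s\}$ is not thin on a non-null subset of $\{f\ge t\}$, for some $s<t$. Choose $t'\in(s,t)$ with $|\{f=t'\}|=0$, and put $F=\{f>t'\}$ and $Z=\Gamma\setminus F$.

Null sets are thin everywhere, so $|Z|>0$. Since $\Lambda$ is monotone in $Z$, there are $k\in\mathbb N$ and a set $A\subset F$ of positive outer measure with
$$\Lambda(Z;x,r)\ge1/k\qquad(x\in A,\ r\le1/k).\tag{7.1}$$

*The weights.* Choose a smooth $b>0$ on $\Gamma$ with $\int_Zb>\int_Fb$. Let $j$ be the Jacobian of the collar coordinates. Choose smooth functions $\tilde b,\tilde d$ on $\overline\Omega$, positive in $\Omega$, which equal $(b\circ\pi)/j$ and $d$ on $\{d\le d_0\}$. There $\operatorname{div}(\tilde b\nabla d)=0$. For $0\le\varepsilon\le1$ set
$$a_\varepsilon=\tilde b\,(1+K\tilde d^{\,2})\,e^{-\varepsilon\tilde d}.$$
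Then $H_{a_\varepsilon}=\varepsilon$, so $a_\varepsilon$ is admissible for $\varepsilon>0$.

We claim that, for large $K$, the empty set is the only minimizing set for $F$ and the weight $a_0$. Let $E$ be a minimizing set. Its energy is at most $\int_Fb$. On $\{d>d_0/4\}$, the function $a_0/K$ lies between positive constants independent of $K\ge1$. So $\partial E$ has area $O(1/K)$ there. For large $K$, the density estimate forces $\partial E\subset\{d<d_0/2\}$.

Thus one of the sets $D=E$ or $D=\Omega\setminus E$ lies in $\{d\le d_0/2\}$. Gauss–Green for $a_0\nabla d$ gives
$$\int_{\partial E}a_0\ge\int_{TD}b+2K\int_D\tilde b\,d .$$
If $D=\Omega\setminus E$, the energy of $E$ is at least $\int_Zb>\int_Fb$, which is impossible. If $D=E$, the energy is at least $\int_Fb+2K\int_E\tilde b\,d$, so $E$ is null. This proves the claim.

Fix such a $K$. Let $\gamma$ be a constant for Lemma 6.1 valid for all the weights $a_\varepsilon$.

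*Verification of (6.1).* Let $0<\mu<1/32$. Apply the Lebesgue density theorem to $\overline A$. We obtain a non-null $A'\subset A$ and $r_0\le\min\{1/k,\gamma/2\}$ such that, for $x_0\in A'$ and $r\le r_0$, every point of $B_{r/8}(x_0)$ is within $\mu r/2$ of $A$.

We can then cover $B_{r/8}(x_0)$ with bounded overlap by balls of radius $\mu r$ that are centred on $A$ and contained in $B_{r/4}(x_0)$. Summing (7.1) over these balls gives
$$\int_{B_{r/8}(x_0)}g^2\le Ck\mu^2\int_{B_{r/4}(x_0)}\big(r^2|\nabla g|^2+(\mu^2r)^{-2}\chi_Zg^2\big).$$
Fix $\mu$ with $Ck\mu^2\le\gamma$. Then (6.1) holds on $A'$ with $\lambda=\mu^2$.

*Conclusion.* For $\varepsilon>0$, let $u_\varepsilon$ solve (LG) with the weight $a_\varepsilon$. The set $E_\varepsilon=\{u_\varepsilon>t'\}$ minimizes for $F$ and has trace $F$. By compactness, lower semicontinuity and the claim, its volume tends to zero as $\varepsilon\to0$.

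For small $\varepsilon$ we have $\varepsilon\le\gamma\lambda$, and the density estimate gives $E_\varepsilon\subset\{d\le\lambda r_0^2\}$. By Lemma 6.1, $E_\varepsilon$ has density zero at every point of the non-null set $A'\subset F$. This contradicts $TE_\varepsilon=F$. ∎

### Proof of Theorem 2(b)

We perforate $\Gamma$ at all scales. As in the homogenization of perforated domains [CM], the spacing of the holes is matched to their capacity.

Take $\gamma$ from Lemma 6.1 and put $\lambda=1+\|H_a\|_\infty/\gamma$. We choose $K$ large and then $r_0$ small, with $(1+\lambda)r_0\le\gamma$. For $r=16^{-k}r_0$ set
$$\rho_r=\begin{cases}r^3,&n=2,\\ r^2/\sqrt{\log(1/r)},&n=3,\\ r^2,&n\ge4,\end{cases}\qquad R_r=\rho_r\,(Kr^2)^{-1/m}.$$
Direct computation gives $\rho_r<R_r\le r/32$ and
$$\sigma_n(\rho_r)\asymp r^2,\qquad\Big(\frac{\rho_r}{R_r}\Big)^m=Kr^2,\qquad R_r^m\int_{\rho_r/2}^{R_r}\ell^{1-m}\,d\ell\le\frac{Cr^2}K.\tag{7.2}$$
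Let $Z_r$ be the union of the balls of radius $\rho_r$ centred at a maximal $R_r$-separated subset of $\Gamma$.

For small concentric balls $B_\rho\subset B_R$, Cauchy–Schwarz along radii gives
$$\int_{B_R}g^2\le C\Big(\frac R\rho\Big)^m\int_{B_\rho}g^2+CR^m\Big(\int_{\rho/2}^R\ell^{1-m}d\ell\Big)\int_{B_R}|\nabla g|^2 .$$
Sum this over the balls of radius $R_r$ that meet $B_{r/8}(x_0)$, and use (7.2). If $K\ge C\lambda^2/\gamma$, then (6.1) holds at every $x_0\in\Gamma$, for every $Z\supset\bigcup_rZ_r$.

Put $b_r=(1-\operatorname{dist}(\cdot,Z_r)/\rho_r)_+$ and $b=\sup_rb_r$. The support of $b_r$ has measure at most $CKr^2$, so $|\{b=0\}|>0$ for small $r_0$. Let $\psi:\Gamma\to[0,1]$ be Lipschitz, equal to $1$ near a density point of $\{b=0\}$, with support of measure at most $\eta$. Define
$$f=\psi\,(1-b).$$
For $p>1$,
$$\omega_p(f,\delta)\le C\delta^p+C\sum_rr^2\min\{1,\delta/\rho_r\}^p\le C\sigma_n(\delta).$$
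Indeed, the terms of the sum decay geometrically on both sides of the scale where $\rho_r\asymp\delta$, and at that scale $r^2\asymp\sigma_n(\delta)$.

Suppose $u$ solves (LG). Choose $t\in(0,1)$ with $|\{f=t\}|=0$. Then $E=\{u>t\}$ minimizes for $F=\{f>t\}$, and $TE=F$. The set $F$ misses every $Z_r$, and $0<|F|\le\eta$.

Comparison with the empty set gives $\mathcal H^m(\partial E)\le C\eta$. For small $\eta$, the density estimate gives $\partial E\subset\{d<\lambda r_0^2\}$. The set $E$ cannot contain $\Omega\cap\{d>\lambda r_0^2\}$: otherwise almost every normal segment from $\Gamma\setminus F$ would cross $\partial E$, forcing $\mathcal H^m(\partial E)\ge c$. Hence $E\subset\{d\le\lambda r_0^2\}$.

Lemma 6.1 now shows that $E$ has density zero at every point of $\Gamma$. This contradicts $|TE|>0$. ∎

## 8. Proof of Theorem 4

Now $a\equiv1$ and $H>0$. The set $\mathbb R^n\setminus\overline\Omega$ has no bounded component, because $H$ would be negative at the point of such a component's closure farthest from the origin. So $\Gamma$ is connected, and Theorem 3 gives existence, uniqueness and continuity.

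We need a strictly $(n-1)$-concave defining function. Such functions are familiar from work of Harvey and Lawson [HL]. We include a proof.

**Lemma 8.1.** *There are $c_0>0$ and $0\le\rho\in C^\infty(\overline\Omega)$ with $\rho=0$ and $\nabla\rho=N$ on $\Gamma$, such that*
$$\Delta\rho-D^2\rho(z,z)\le-c_0\qquad\text{for all }|z|\le1.$$

*Proof.* It suffices to treat $|z|=1$. Averaging over $z$ then gives $\Delta\rho\le-c_0$, and convex combinations give the rest.

The function $d$ is locally semiconcave in $\Omega$, and smooth outside the cut locus, a closed null set. Where it is smooth, its Hessian has eigenvalue $0$ in the direction $\nabla d$. The other eigenvalues are $-\kappa_i/(1-\kappa_id)\le-\kappa_i$, where $\kappa_i$ are the principal curvatures at the nearest boundary point.

Take $K\ge\max_{\Gamma,i}\kappa_i$ and $\rho_0=(1-e^{-Kd})/K$. Almost everywhere,
$$D^2\rho_0\le e^{-Kd}\operatorname{diag}(-\kappa_1,\dots,-\kappa_m,-K).$$
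Any $m$ of the numbers $-\kappa_1,\dots,-\kappa_m,-K$ have sum at most $-H$. So the trace of $D^2\rho_0$ on each hyperplane is at most a fixed negative constant.

By semiconcavity this bound holds in distributions, and so it survives mollification. Glue a mollification of $\rho_0$ to $\rho_0$ inside the collar, where the mollifications converge in $C^2$. ∎

First let $f$ be smooth and $\varepsilon>0$. By the Jenkins–Serrin theorem [GT, Theorem 14.14], the minimal surface equation is smoothly solvable up to the boundary for smooth data on a smooth mean-convex domain. After rescaling, we get $u\in C^\infty(\overline\Omega)$ with
$$\operatorname{div}z=0,\qquad z=\nabla u/W,\qquad W=\sqrt{\varepsilon^2+|\nabla u|^2},\qquad u|_\Gamma=f.$$

The matrix $A=W(I-z\otimes z)$ is divergence free, since
$$\operatorname{div}A=\nabla W-D^2u\,z-(\operatorname{div}z)\nabla u=0.$$
Put $\mathcal Pv=\operatorname{div}(A\nabla v)=A:D^2v$. By Lemma 8.1, $\mathcal P\rho\le-c_0W$.

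The operator $W^{-1}\mathcal P$ is the Laplacian of the minimal graph of $u/\varepsilon$, and $\varepsilon/W$ is the vertical component of its unit normal. The classical Jacobi equation therefore gives $\mathcal P(1/W)\le0$. Consequently $v=\Psi(1/W)$ satisfies $\mathcal Pv\ge0$ whenever $\Psi\ge0$ is smooth, convex and nonincreasing.

On $\Gamma$ put $w=\sqrt{\varepsilon^2+|\nabla f|^2}\le W$. Then $AN\cdot N=w^2/W$. Green's formula gives
$$\int_\Omega(\rho\,\mathcal Pv-v\,\mathcal P\rho)=\int_\Gamma v\,AN\cdot N.$$
Hence
$$c_0\int_\Omega W\,\Psi(1/W)\le\int_\Gamma\Psi(1/W)\,\frac{w^2}W.$$
By approximation, $\Psi$ need not be smooth. Take $\Psi(\ell)=\ell^{1-p}$ and use $W^{p-2}\le w^{p-2}$ for $p\le2$. Then take $\Psi(\ell)=(1-R\ell)_+$. We obtain
$$c_0\int_\Omega W^p\le\int_\Gamma w^p,\qquad c_0\int_\Omega(W-R)_+\le\int_\Gamma\min\{w,w^2/R\}\quad(R>0).\tag{8.1}$$

For $f\in W^{1,p}(\Gamma)$, take smooth $f_k\to f$ in $W^{1,p}$ and $\varepsilon_k\to0$. Let $u_k$ be the corresponding solutions. By (8.1), their gradients are bounded in $L^p$ and equi-integrable, also when $p=1$. Their traces are bounded in $L^1$. So a subsequence converges weakly in $W^{1,1}$ to some $u\in W^{1,p}(\Omega)$ with
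$$Tu=f,\qquad c_0\int_\Omega|\nabla u|^p\le\int_\Gamma|\nabla f|^p.$$

Let $v\in W^{1,1}(\Omega)$ have trace $f$. By convexity, $u_k$ minimizes the regularized energy. Compare it with $v$ plus a Gagliardo extension of $f_k-f$:
$$\int_\Omega|\nabla u_k|\le\int_\Omega|\nabla v|+C\varepsilon_k+C\|f_k-f\|_{L^1(\Gamma)}.$$
Thus $u$ solves (LG). For the unit ball, $\rho=(1-|x|^2)/2$ gives $c_0=n-1$. Linear functions then give equality when $p=2$.

Finally, let $p>2$. In the unit ball take $u(x)=\phi(1-x_1)$ with $\phi'(\ell)=\ell^{-(n+1)/(2p)}$. Then $u\in W^{1,1}(\Omega)$, and $u$ solves (LG) for its own trace $f$, because the constant field $-e_1$ calibrates it. However,
$$\int_\Gamma|\nabla f|^p\asymp\int_0^1\ell^{p/2-2}\,d\ell<\infty,\qquad\int_\Omega|\nabla u|^p\asymp\int_0^1\frac{d\ell}\ell=\infty.\qquad∎$$
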